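\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Generators of Cohomological Kernels]{Degrees of Generators for Cohomological Kernels of Finite Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be prime. The mod $p$ Galois cohomology classes killed by a finite field extension form an ideal, and the known bounds on the degrees of its generators are logarithmic in the degree of the extension. We show that no logarithmic bound holds in general: for every multiple $d$ of $p$, some extension of degree $d$ requires a generator of degree $d/p$. For $p=2$ this is the exact bound for symbols. We also determine when the kernel of an elementary abelian extension can require generators of degree greater than two.
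\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

\section{Introduction}

A basic problem about a finite field extension $L/F$ is to describe the objects over $F$ which it splits. For central simple algebras this asks for the relative Brauer group, and for quadratic forms it asks for the Witt kernel $W(L/F)$. In Galois cohomology one fixes a prime $p$, writes $k_nF=K^M_n(F)/p$, and studies the \emph{cohomological kernel}
$$J(L/F)=\bigoplus_n J_n(L/F)=\ker\left(k_*F\to k_*L\right).$$
When $F$ contains a primitive $p$th root of unity, the norm residue theorem identifies $k_*F$ with $H^*(F,\Z/p)$.

The kernel is an ideal, so the first question is where its generators lie. Call a class in $J_n(L/F)$ \emph{essential} if it is not in the ideal generated by the elements of $J(L/F)$ of smaller degree, that is, if it is not in $k_1F\cdot J_{n-1}(L/F)$. How large can the degree of an essential class be?

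Hilbert's Theorem 90 for Milnor $K$-theory and its relatives answer this for several kinds of extension. The kernel of $F(\root p\of a)/F$ is generated by $\{a\}$. The kernel of a biquadratic extension is also generated in degree one, by the exact sequences of Merkurjev--Tignol \cite{MT} and Kahn, proved in all degrees in \cite{P}. For a cyclic extension of degree $p^s$, Positselski showed that the kernel is generated in degrees at most $s$, provided for instance that $p\leq 3$ or that $F$ is $p$-special \cite[Cor.~14]{P}. (A field is \emph{$p$-special} if all its finite extensions have $p$-power degree.) Dihedral and certain metacyclic extensions are treated in \cite{P,Sc}, and Witt kernels of quartic extensions in \cite{Si}. On the other side of the restriction map, Becher \cite{B} proved that $k_*L$ is generated as a $k_*F$-module in degrees at most $\log_2[L:F]$ for \emph{every} finite separable extension.

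These results leave open whether kernels obey a logarithmic bound in general. We show that they do not.

\begin{theorem}\label{th:linear}
Let $p$ be prime, let $r\geq 2$ and let $d=pr$. There are a finitely generated extension $F$ of $\C$ and a field extension $L/F$ of degree $d$ such that $J(L/F)$ contains an essential symbol of degree $r=d/p$. This symbol remains essential after every algebraic extension of $F$ of degree prime to $p$.
\end{theorem}

For $r=1$ the same is true of $F(\root p\of a)/F$. The theorem shows in particular that the bound $s$ for cyclic extensions fails by an exponential margin for towers of cyclic extensions.

\begin{corollary}\label{cor:tower}
For each $s\geq 2$ there is a tower of $s$ cyclic extensions of degree $p$, over a $p$-special field containing $\C$, whose kernel is not generated in degrees less than $p^{s-1}$.
\end{corollary}

When $p=2$, the examples of Theorem \ref{th:linear} are extremal among symbols.

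\begin{theorem}\label{th:sharp}
Let $p=2$ and let $d$ be even. The largest degree of an essential symbol in $J(L/F)$, taken over all separable extensions $L/F$ of degree $d$ in characteristic not $2$, is exactly $d/2$. Moreover, there is an extension of degree $d$ whose Witt kernel is not generated by forms of dimension less than $2^{d/2}$.
\end{theorem}

The extensions in Theorem \ref{th:linear} are far from Galois, so it is natural to look next at elementary abelian extensions. Their kernels are known to contain essential classes of degree two over some fields. This goes back to the indecomposable algebras of Amitsur--Rowen--Tignol \cite{ART} and Tignol \cite{T}, and it was studied for multiquadratic extensions in \cite{ELTW,STW}. We show that degree two does not suffice either. Put
$$s_0=2\ \text{ if $p$ is odd},\qquad s_0=3\ \text{ if $p=2$}.$$

\begin{theorem}\label{th:kummer}
Let $s\geq s_0$. There is an integer $m$ such that the Kummer extension $M=F(\root p\of{a_1},\dots,\root p\of{a_s})$ of the rational function field $F=\C(a_1,\dots,a_s,y_1,\dots,y_m)$ has the following properties:
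\begin{itemize}
\item $J(M/F)$ agrees with the ideal $(\{a_1\},\dots,\{a_s\})$ in degrees at most two; and
\item the group $J_3(M/F)/\left(k_1F\cdot J_2(M/F)\right)$ is infinite.
\end{itemize}
\end{theorem}

Together with the cyclic and biquadratic cases, this says that the kernels of $(\Z/p)^s$-extensions of fields containing $\C$ are all generated in degrees at most two if and only if $s<s_0$. For odd $p$ it also shows that the bound $s$ fails for abelian extensions of degree $p^s$, already when $s=2$.

Section \ref{sec:prelim} collects the facts we need about residues, quadratic forms and division algebras. Section \ref{sec:generic} constructs the extensions of Theorem \ref{th:linear} as deformations of a product of cyclic extensions. Theorem \ref{th:sharp} is proved in Section \ref{sec:symbols}, and Theorem \ref{th:kummer} in Section \ref{sec:kummer}.

\begin{remark}
Our upper bound concerns only symbols at the prime $2$. We do not decide whether the degrees of arbitrary essential classes are bounded by some function of $[L:F]$. Theorem \ref{th:linear} shows that any such function must grow at least linearly.
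\end{remark}

\section{Preliminary Results}\label{sec:prelim}

\subsection{Kernels and Residues}

We need kernels for \'etale algebras as well as for fields. If $A=\prod A_i$ is a nonzero finite \'etale $F$-algebra with field factors $A_i$, we set $J(A/F)=\bigcap J(A_i/F)$, and we define essential classes as before. For any field extension $F'/F$, restriction carries $J(A/F)$ into $J(A\otimes_FF'/F')$.

Let $v$ be a discrete valuation of $F$ with residue field $\kappa$. The residue map $\partial_v:k_nF\to k_{n-1}\kappa$ satisfies
\begin{equation}\label{eq:unit}
\partial_v\left(\{u\}\cdot\eta\right)=-\{\bar u\}\cdot\partial_v(\eta)
\end{equation}
for every unit $u$, and it commutes with unramified extensions. For a rational function field $K(t)$ and a monic irreducible $Q\in K[t]$, write $K_Q=K[t]/(Q)$ and let $\partial_Q$ be the corresponding residue.

\begin{proposition}[{\cite[Lemma 1.3, Thm.~2.3]{Mi}}]\label{prop:milnor}
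Let $K$ be a field.
\begin{enumerate}
\item If $c_1,\dots,c_r\in K^\times$ have sum $1$, then $\{c_1,\dots,c_r\}=0$.
\item The following sequence is split exact:
$$0\to k_nK\to k_nK(t)\xrightarrow{(\partial_Q)}\bigoplus_Q k_{n-1}K_Q\to 0.$$
Specialization at $t=0$ gives a ring retraction $k_*K(t)\to k_*K$.
\end{enumerate}
\end{proposition}

We also use that norm maps in Milnor $K$-theory are compatible with base change and with residues; see \cite[Chap.~7]{GS}.

\subsection{Laurent Series Fields}

The high degrees in Theorem \ref{th:linear} come from the following computation.

\begin{lemma}\label{le:laurent}
Let $\Omega=\C((x_1))\cdots((x_m))$, let $1\leq r\leq m$, and let
$$A=\prod_{i=1}^r\Omega_i,\qquad \Omega_i=\Omega(\root p\of{x_i}).$$
If $\Omega'/\Omega$ is finite of degree prime to $p$, then $J(A\otimes_\Omega\Omega'/\Omega')$ is the principal ideal generated by the nonzero symbol $\{x_1,\dots,x_r\}$.
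\end{lemma}

\begin{proof}
For a field $\kappa$ of characteristic zero we have
$$k_n\kappa((x))=k_n\kappa\oplus\{x\}\cdot k_{n-1}\kappa.$$
Since $\C^\times$ is divisible, it follows that $k_*\Omega$ is the exterior algebra over $\F_p$ on $\{x_1\},\dots,\{x_m\}$. The field $\Omega_i$ is the iterated Laurent series field in which $x_i$ is replaced by its $p$th root. Hence $J(\Omega_i/\Omega)$ is spanned by the monomials containing $\{x_i\}$. Intersecting over $i\leq r$ proves the lemma for $\Omega'=\Omega$.

In general, $k_*\Omega\to k_*\Omega'$ is injective by a norm argument. The field $\Omega$ is henselian with residue field $\C$ and value group $\Z^m$. The value group $\Gamma'$ of $\Omega'$ contains $\Z^m$ with index prime to $p$, and the units of $\Omega'$ are $p$th powers. Thus $k_1\Omega\to k_1\Omega'=\Gamma'/p$ is onto, and $k_*\Omega\to k_*\Omega'$ is an isomorphism. Finally, $\Omega_i\otimes_\Omega\Omega'$ is a field of degree prime to $p$ over $\Omega_i$, so $k_*\Omega_i$ injects into its $k$-theory. The two kernels therefore correspond.
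\end{proof}

\subsection{Quadratic Forms}

In this subsection $p=2$ and $F$ has characteristic not $2$. The Pfister form attached to a symbol $\{b_1,\dots,b_n\}$ is $\langle 1,-b_1\rangle\otimes\cdots\otimes\langle 1,-b_n\rangle$. An isotropic Pfister form is hyperbolic. For a Pfister form $\tau$, we write $\tau=\langle1\rangle\perp\tau'$.

\begin{proposition}\label{prop:forms}
\hfill
\begin{enumerate}
\item\label{it:EL} \textup{(Elman--Lam \cite{EL})} Two $n$-fold Pfister forms are isometric if and only if their symbols agree in $k_nF$. In particular, a Pfister form is hyperbolic if and only if its symbol vanishes.
\item\label{it:norm} \textup{(Knebusch \cite{Kn})} If $P\in F[t]$ is monic irreducible and a form $q$ over $F$ becomes hyperbolic over $F[t]/(P)$, then $Pq\simeq q$ over $F(t)$.
\item\label{it:CP} \textup{(Cassels--Pfister \cite[Chap.~IX, \S1]{L})} A polynomial which is represented by $q$ over $F(t)$ is represented by $q$ over $F[t]$.
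\item\label{it:sub} \textup{(\cite[Chap.~X, \S1]{L})} If $\rho$ and $\tau$ are Pfister forms and $w\neq0$ is represented by $\rho\otimes\tau'$, then $\rho\otimes\tau\simeq\rho\otimes\langle1,w\rangle\otimes\tau_1$ for some Pfister form $\tau_1$.
\end{enumerate}
\end{proposition}

\subsection{Indecomposable Algebras}

Our last ingredient is the known existence of essential classes in degree two.

\begin{proposition}\label{prop:indecomposable}
There are a field $K\supseteq\C$, elements $b_1,\dots,b_{s_0}\in K^\times$ and a class $\gamma\in k_2K$ such that $\gamma$ vanishes over $K(\root p\of{b_1},\dots,\root p\of{b_{s_0}})$ but $\gamma\notin\sum_i\{b_i\}\cdot k_1K$.
\end{proposition}

\begin{proof}
Let $D$ be the generic division algebra over $\C$ of degree $p^{s_0}$ and exponent $p$. Karpenko \cite[\S5]{K} proved that the group $\mathrm{CH}^2$ of its Severi--Brauer variety has nonzero $p$-torsion, and that this group is torsion-free for a decomposable division algebra of prime exponent. The torsion survives finite extensions of degree prime to $p$, so $D$ stays indecomposable over all of them.

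Over one such extension $K$, the algebra has a maximal subfield which is Galois with group $(\Z/p)^{s_0}$. This is due to Rowen \cite{R} for $p=2$ and to Rowen--Saltman \cite{RS} for odd $p$. Write this subfield as $K(\root p\of{b_1},\dots,\root p\of{b_{s_0}})$, and let $\gamma\in k_2K$ correspond to $D_K$ under the Merkurjev--Suslin isomorphism \cite{MS}. If $\gamma=\sum\{b_i,c_i\}$, then $D_K$ is Brauer equivalent to a tensor product of $s_0$ symbol algebras of degree $p$. The two algebras have the same degree, so they are isomorphic, a contradiction.
\end{proof}

\section{Deforming a Product of Cyclic Extensions}\label{sec:generic}

The algebra $A$ of Lemma \ref{le:laurent} has the kind of kernel we want, but it is not a field. We must deform it to a field which still splits the symbol. We do this by placing $\operatorname{Spec}A$ on an irreducible splitting variety and letting its points move.

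Let $r\geq2$ and $d=pr$, and let $K=\C(a_1,\dots,a_r)$ be a rational function field.

\begin{proposition}\label{prop:deformation}
There are a finitely generated extension $F/K$, a field extension $L/F$ of degree $d$, and a $K$-embedding of $F$ in a field
$$\Omega=\C((a_1))\cdots((a_r))((u_1))\cdots((u_N))$$
such that
\begin{enumerate}
\item\label{it:point} $a_1x_1^p+\cdots+a_rx_r^p=1$ for some $x_1,\dots,x_r\in L^\times$; and
\item\label{it:local} $L\otimes_F\Omega\simeq\prod_{i=1}^r\Omega(\root p\of{a_i})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\subset\mathbb{A}^r_K$ be the hypersurface $\sum a_ix_i^p=1$. Its projective closure is a smooth hypersurface of positive dimension, so $X$ is smooth and geometrically integral. Let $U\subset X^d$ be the open set of $d$-tuples of distinct points. The symmetric group $S_d$ acts freely on $U$. Put
$$Y=U/S_d,\qquad \widetilde Y=U/S_{d-1}.$$
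These varieties are smooth and geometrically integral, and $\widetilde Y\to Y$ is finite \'etale of degree $d$. Let $F=K(Y)$ and $L=K(\widetilde Y)$. Projection to the last factor induces a dominant map $\widetilde Y\to X$. The coordinate functions of $X$ therefore give nonzero elements of $L$ satisfying (\ref{it:point}).

Now let $\Sigma\subset X(\bar K)$ be the set of points on the coordinate axes. The $i$th axis contributes the $p$ solutions of $a_ix_i^p=1$, so $\Sigma$ has $d$ elements. It is stable under the Galois group of $K$, and hence defines a point $y\in Y(K)$. The geometric fiber of $\widetilde Y$ over $y$ is the Galois set $\Sigma$. In other words, the fiber is the spectrum of $\prod_iK(\root p\of{a_i})$.

Since $Y$ is smooth, its completed local ring at $y$ is $R=K[[u_1,\dots,u_N]]$, where $N=\dim Y$. A finite \'etale $R$-algebra is determined by its closed fiber, so the pullback of $\widetilde Y$ to $R$ is the spectrum of
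$$\prod_{i=1}^r K(\root p\of{a_i})\otimes_KR.$$
The inclusions $\mathcal{O}_{Y,y}\subset R\subset\Omega$ embed $F$ in $\Omega$, and base change from $R$ to $\Omega$ gives (\ref{it:local}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Take $L/F$ from Proposition \ref{prop:deformation}, and let $\alpha=\{a_1,\dots,a_r\}\in k_rF$. In $k_rL$ we have
$$\alpha=\{a_1x_1^p,\dots,a_rx_r^p\}=0$$
by Proposition \ref{prop:milnor}(1). Thus $\alpha\in J_r(L/F)$.

Let $F'/F$ be algebraic of degree prime to $p$, the case $F'=F$ included. Suppose that in $k_rF'$ we have
\begin{equation}\label{eq:decomposition}
\alpha=\sum_j\{f_j\}\cdot\beta_j,\qquad \beta_j\in J_{r-1}(L\otimes_FF'/F').
\end{equation}
Such a relation already holds over a finite subextension, so we may assume that $F'/F$ is finite. Then $F'\otimes_F\Omega$ has a field factor $\Omega'$ of degree prime to $p$ over $\Omega$. By Proposition \ref{prop:deformation}(\ref{it:local}) and Lemma \ref{le:laurent}, the ideal $J(L\otimes_F\Omega'/\Omega')$ is generated by the image of $\alpha$, and this image is nonzero. In particular the ideal vanishes in degree $r-1$, so every $\beta_j$ restricts to zero over $\Omega'$. Restricting (\ref{eq:decomposition}) to $\Omega'$ gives a contradiction.
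\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
Apply Theorem \ref{th:linear} with $r=p^{s-1}$, and let $F'$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $F$. Since $[L:F]=p^s$, the algebra $L\otimes_FF'$ is a field. Since $F'$ is $p$-special, this field is obtained from $F'$ by $s$ successive cyclic extensions of degree $p$.
\end{proof}

\section{Symbols and Witt Kernels}\label{sec:symbols}

In this section $p=2$. The upper bound in Theorem \ref{th:sharp} is a short consequence of the classical results in Proposition \ref{prop:forms}.

\begin{lemma}\label{le:envelope}
Let $\pi$ be a Pfister form and let $\psi$ be a subform of dimension $e+1$ which represents $1$. Then $\pi\simeq\rho\otimes\tau$ for Pfister forms $\rho$ and $\tau$, where $\rho$ is at most $e$-fold and has a subform isometric to $\psi$.
\end{lemma}

\begin{proof}
We use induction on $e$, taking $\rho=\langle1\rangle$ when $e=0$. For $e>0$ write $\psi=\psi_0\perp\langle c\rangle$, where $\psi_0$ represents $1$. By induction $\pi\simeq\rho_0\otimes\tau_0$, where $\rho_0\simeq\psi_0\perp\chi$ is at most $(e-1)$-fold. Then
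$$\pi\simeq\psi_0\perp\chi\perp(\rho_0\otimes\tau_0').$$
By Witt cancellation $c=u+w$, where $u$ is a value of $\chi$ and $w$ is a value of $\rho_0\otimes\tau_0'$, either of which may be zero. If $w=0$, then $\psi$ is a subform of $\rho_0$ and we take $\rho=\rho_0$. Otherwise $\rho=\rho_0\otimes\langle1,w\rangle$ is a Pfister factor of $\pi$ by Proposition \ref{prop:forms}(\ref{it:sub}). It contains $\psi_0\perp\chi\perp\langle w\rangle$, and hence $\psi$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $L/F$ be separable of degree $d$, in characteristic not $2$. Every nonzero symbol in $J(L/F)$ is a multiple of a symbol in $J(L/F)$ of degree at most $d/2$.
\end{proposition}

\begin{proof}
Let $(V,\pi)$ be the Pfister form of the given symbol. It is anisotropic over $F$ and hyperbolic over $L$. Write $L=F(\theta)$, and let $P$ be the minimal polynomial of $\theta$. As $\pi$ represents $1$, parts (\ref{it:norm}) and (\ref{it:CP}) of Proposition \ref{prop:forms} give $v\in V\otimes F[t]$ with $\pi(v)=P$. Because $\pi$ is anisotropic, $v$ has degree $d/2$ and its leading coefficient has value $1$.

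Let $\psi$ be the restriction of $\pi$ to the span of the coefficients of $v$. This form represents $1$ and has dimension at most $d/2+1$. Since $\deg v<d$, the vector $v(\theta)$ is nonzero, so $\psi$ is isotropic over $L$. The Pfister factor $\rho$ provided by Lemma \ref{le:envelope} is therefore hyperbolic over $L$. By Proposition \ref{prop:forms}(\ref{it:EL}), its symbol lies in $J(L/F)$ and divides the given one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Proposition \ref{prop:upper} shows that an essential symbol has degree at most $d/2$. Theorem \ref{th:linear} shows that this value is attained for $d\geq4$. For $d=2$, any quadratic extension gives both assertions.

For the statement about Witt kernels, let $d=2r\geq4$ and take $L/F$ and $\Omega$ from Proposition \ref{prop:deformation}. The Pfister form $\pi$ of $\{a_1,\dots,a_r\}$ contains $\langle1,-a_1,\dots,-a_r\rangle$, so $\pi\in W(L/F)$.

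By Springer's theorem \cite[Chap.~VI, \S1]{L}, $W(\Omega)$ is the group ring $\F_2[\Omega^\times/\Omega^{\times2}]$. The dimension of an anisotropic form is the size of its support. A class dies over $\Omega(\sqrt{a_i})$ exactly when its support is stable under multiplication by $a_i$. Hence the image in $W(\Omega)$ of any form in $W(L/F)$ has support stable under a group of order $2^r$. If the form has dimension less than $2^r$, this support is empty. The image of $\pi$ is nonzero, so $\pi$ is not in the ideal generated by such forms.
\end{proof}

\section{Proof of Theorem \ref{th:kummer}}\label{sec:kummer}

Fix $s\geq s_0$. Let $K_0=\C(a_1,\dots,a_s)$ and $M_0=K_0(\root p\of{a_1},\dots,\root p\of{a_s})$. For a field $E\supseteq K_0$ we abbreviate $J(M_0\otimes_{K_0}E/E)$ to $J(E)$. By Kummer theory, $J_1(E)$ is spanned by the classes $\{a_i\}$. We put
$$D_n(E)=\sum_{i=1}^s\{a_i\}\cdot k_{n-1}E,\qquad Z(E)=J_2(E)/D_2(E).$$
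For $p=2$ the group $Z(E)$ is one of the homology groups of the Brauer complex of \cite{ELTW,STW}. Comparing $K(t)$ with the finite extensions of $K$ by means of Milnor's sequence is a standard device in that theory.

We shall see that $Z$ vanishes on rational function fields over $K_0$, but not on all of their finite extensions. The discrepancy then produces classes of degree three.

\begin{lemma}\label{le:rational}
If $E=K_0(y_1,\dots,y_m)$ is purely transcendental over $K_0$, then $Z(E)=0$.
\end{lemma}

\begin{proof}
We first show that $Z(K)\to Z(K(t))$ is onto for every $K\supseteq K_0$. Let $\beta\in J_2(K(t))$. Each residue $\partial_Q\beta$ lies in $J_1(K_Q)$, so it is the class of a monomial $c_Q$ in the $a_i$. We take $c_Q=1$ when the residue vanishes. Then $\beta-\sum_Q\{Q,c_Q\}$ has no residues, and by Proposition \ref{prop:milnor}(2) it comes from a class $\beta_0\in k_2K$. Purely transcendental extensions are injective on $k_*$, so $\beta_0\in J_2(K)$, as required.

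It remains to show that $Z(K_0)=0$. We prove this for all $s\geq0$ by induction, the case $s=0$ being trivial. Write $K_0=K'(a_s)$ with $K'=\C(a_1,\dots,a_{s-1})$, and let $\beta\in J_2(K_0)$. At a monic irreducible $Q\in K'[a_s]$ other than $a_s$, the extension $M_0/K_0$ is unramified. Hence $\partial_Q\beta$ is again the class of a monomial $c_Q$ in $a_1,\dots,a_s$. The class $\beta-\sum_{Q\neq a_s}\{Q,c_Q\}$ has no residue except possibly one at $a_s$, say $\{c\}$ with $c\in K'^\times$. Subtracting $\{a_s,c\}$, we find that $\beta$ is congruent modulo $D_2(K_0)$ to a class $\beta_0\in k_2K'$.

This class dies in $M_0$, which is purely transcendental over the field $K'(\root p\of{a_1},\dots,\root p\of{a_{s-1}})$. So $\beta_0$ already dies in the latter field, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{le:nonrational}
There is a finitely generated extension $E/K_0$ with $Z(E)\neq0$.
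\end{lemma}

\begin{proof}
Take $K$, $b_1,\dots,b_{s_0}$ and $\gamma$ from Proposition \ref{prop:indecomposable}, and set $b_i=1$ for $s_0<i\leq s$. In the rational function field $K'=K(z_1,\dots,z_s)$, the elements $b_iz_i^p$ are algebraically independent over $\C$. We may therefore embed $K_0$ in $K'$ by $a_i\mapsto b_iz_i^p$. Then $\{a_i\}=\{b_i\}$ in $k_1K'$, so $\gamma\in J_2(K')$. Applying a ring retraction $k_*K'\to k_*K$ shows that $\gamma\notin D_2(K')$.

Milnor $K$-theory commutes with direct limits, so $\gamma$ comes from a class in $J_2(E)$ for some subfield $E\subseteq K'$ finitely generated over $K_0$. That class cannot lie in $D_2(E)$.
\end{proof}

We can now prove the theorem. Choose $E$ as in Lemma \ref{le:nonrational}, together with $\gamma\in J_2(E)\setminus D_2(E)$. Let $y_1,\dots,y_{m-1}$ be a transcendence basis of $E/K_0$, and put $K=K_0(y_1,\dots,y_{m-1})$. Then $E=K(\theta)$ for some $\theta$, with minimal polynomial $P\in K[t]$. Set $y_m=t$ and $F=K(t)$, so that $J(F)$ is the kernel $J(M/F)$ of the theorem.

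By Lemma \ref{le:rational} we have $J_2(F)=D_2(F)$. This is the first assertion, and it gives
$$k_1F\cdot J_2(F)=D_3(F).$$

For $c\in\C$ let $P_c(t)=P(t-c)$. These polynomials are irreducible and pairwise distinct. We identify $K_{P_c}$ with $E$ by $t\mapsto\theta+c$. Define
$$\xi_c=N_{E(t)/F}\left(\{t-\theta-c\}\cdot\gamma\right)\in k_3F.$$
The class $\gamma$ vanishes in every field factor of $E(t)\otimes_FM$. Since norms are compatible with base change, $\xi_c\in J_3(F)$.

Among the primes of $E[t]$, the class $\{t-\theta-c\}\cdot\gamma$ has a nonzero residue only at $t-\theta-c$, where the residue is $\gamma$. Since norms are compatible with residues, we obtain
$$\partial_{P_c}(\xi_c)=\gamma,\qquad \partial_{P_{c'}}(\xi_c)=0\quad\text{for }c'\neq c.$$
On the other hand the $a_i$ are units at every $P_c$, so Equation (\ref{eq:unit}) gives $\partial_{P_c}(D_3(F))\subseteq D_2(E)$.

Suppose that a finite combination $\sum_c\lambda_c\xi_c$ with $\lambda_c\in\F_p$ lies in $D_3(F)$. Taking the residue at $P_c$ gives $\lambda_c\gamma\in D_2(E)$, and so $\lambda_c=0$ for every $c$. The classes $\xi_c$ are therefore linearly independent in $J_3(F)/\left(k_1F\cdot J_2(F)\right)$, which proves the second assertion. \qed

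\end{document}
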